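\documentclass[reqno,12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}[lem]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\BB}{\mathcal{B}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title[An elementary proof of universal estimates]{An elementary proof of
universal estimates\\ for superlinear problems without scale invariance}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short, self-contained proof of Souplet's universal estimates for
$-\Delta u=f(u)$ and $u_t-\Delta u=f(u)$, where $f$ varies regularly at
infinity with a Sobolev subcritical index. The estimates are reduced to the
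power case by following a solution through the levels $m,2m,4m,\dots$

No nonlinear Liouville theorem is taken for granted. In particular, we obtain
Quittner's theorem for $u_t-\Delta u=u^p$, in the whole subcritical range,
from one divergence identity applied to $1+u$ and the local energy inequality.
This argument needs no elliptic Liouville theorem, monotonicity formula,
compactness or iteration.
\end{abstract}

\maketitle

\section{Introduction}

The subject of this note is pointwise bounds for superlinear elliptic and
parabolic equations, with constants that do not depend on the solution.
All solutions below are nonnegative. We write
$$p_S=\frac{n+2}{n-2}\quad\text{if } n\ge3,\qquad p_S=\infty\quad\text{if } n\le 2.$$
The model equation is
\begin{equation}\label{power}
u_t-\Delta u=u^p,\qquad 1<p<p_S.
\end{equation}
Gidas and Spruck \cite{GS} showed that it has no positive steady state in
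$\R^n$; see also \cite{BVV}. Bidaut-V\'eron \cite{BV} carried their integral
method over to solutions in $\R^n\times\R$, under the restriction
$p<p_B:=n(n+2)/(n-1)^2$. The range $p_B\le p<p_S$ was completed more than twenty
years later by Quittner \cite{Q21}, by a different method.

Pol\'a\v cik, Quittner and Souplet \cite{PQS1,PQS2} showed that such Liouville
theorems yield universal estimates whenever $f(s)\sim cs^p$ as $s\to\infty$.
Souplet \cite{S}, building on a rescaling from \cite{GIR}, then found that it
is enough for $f$ to vary regularly at infinity. This admits, for example,
$f(s)=s^p\log^q(2+s)$. His result is Theorem~\ref{main} below. Its proof has two
layers. The first is a doubling and rescaling argument for the quantity
$f(u)/(1+u)$. The second, much the deeper, consists of the quoted Liouville
theorems of \cite{GS,Q21} and their half-space versions.

Our aim is to simplify both layers. We shorten the first by working with the
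levels of $u$ itself. For the second, we show that the integral method of
\cite{GS,BV} does reach $p_S$ in the parabolic case, by a computation that fits
in two pages.

Section~\ref{secnot} fixes the notation. Section~\ref{secres} states the
results and compares the proofs with earlier ones, and Section~\ref{secideas}
explains the ideas. Sections~\ref{secmain} and~\ref{secliouv} contain the proofs.

\section{Notation and definitions}\label{secnot}

\subsection{Operators and domains}
Let $\Omega\subset\R^n$ be any domain and $T>0$. We consider the two settings
\begin{align}
&\LL=-\Delta, && D=\Omega, && \Gamma=\partial\Omega, && X=x,\label{ell}\\
&\LL=\partial_t-\Delta, && D=\Omega\times(0,T), && \Gamma=\partial\Omega\times(0,T), && X=(x,t).\label{par}
\end{align}
The distance $d$ is Euclidean in case \eqref{ell}, and is
$d((x,t),(y,s))=|x-y|+|t-s|^{1/2}$ in case \eqref{par}. The closed $d$-ball with
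center $X$ and radius $r$ is $\BB(X,r)$, and the distance to the empty set is
$\infty$. We put $Q_R=B_R\times(-R^2,R^2)$ and $\R^n_+=\{x=(x',x_n):x_n>0\}$.

A \emph{strong solution} lies in $W^{2,r}_{loc}(D)$, respectively
$W^{2,1;r}_{loc}(D)$, for all $r<\infty$, and satisfies the equation a.e. If a
boundary condition is imposed, it is also continuous on $D\cup\Gamma$.

The domain $\Omega$ is \emph{uniformly $C^2$} if, in a ball of fixed radius
about each boundary point and after a rigid motion, it is the epigraph of a
$C^2$ function whose $C^2$ norm has a fixed bound. Such a domain has exterior
tangent balls of a fixed radius.

\subsection{Nonlinearities}
We assume that $f\in C([0,\infty))$, that $f>0$ on $(0,\infty)$, and that $f$ has
\emph{regular variation at $\infty$ with index $p\in(1,p_S)$}, that is,
\begin{equation}\label{RV}
\lim_{m\to\infty}\frac{f(ms)}{f(m)}=s^p\quad\text{for each } s>0.
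\end{equation}
The uniform convergence theorem \cite[Theorem~1.5.2]{BGT} says that, if a
function varies regularly with positive index and is bounded on bounded sets,
then this limit is uniform for $s$ in each interval $(0,s_0]$. By continuity,
\begin{equation}\label{UCT}
f(ms)/f(m)\to s^p\ \text{ uniformly for } s\in[0,2],\ \text{ as } m\to\infty.
\end{equation}

Apart from \eqref{UCT}, we use only standard linear parabolic theory: $L^r$ and
Schauder estimates, maximum principles and Hopf's lemma (see \cite{Lie,QSb}).

\section{Universal estimates and Liouville theorems}\label{secres}

The result to be proved is \cite[Theorem~1]{S}, in the numbering of the arXiv
version.

\begin{thm}\label{main}
Assume \eqref{ell} or \eqref{par}. Let $f\in C([0,\infty))$ be positive on
$(0,\infty)$ and satisfy \eqref{RV} with $1<p<p_S$. Let $u$ be a strong solution
of $\LL u=f(u)$ in $D$, and set $D_+=D\cap\{u\ge1\}$.

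\smallskip
{\rm(i)} With a constant $C=C(n,f)$, we have
$$\frac{f(u(X))}{u(X)}\le C\bigl(1+d^{-2}(X,\partial D)\bigr),\qquad X\in D_+.$$

{\rm(ii)} Suppose also that $\Omega$ is uniformly $C^2$ and $u=0$ on $\Gamma$.
Then, with a constant $C=C(n,f,\Omega)$, we have $u\le C$ in $D$ in case
\eqref{ell}, and
$$\frac{f(u)}{u}\le C\bigl(1+t^{-1}+(T-t)^{-1}\bigr)\quad\text{in } D_+$$
in case \eqref{par}.
\end{thm}

On the way we prove the following theorem of \cite{Q21}. The passage from (i) to
(ii) is due to \cite{PQS2}.

\begin{thm}\label{liouv}
Let $1<p<p_S$.

{\rm(i)} The only classical solution of \eqref{power} in $\R^n\times\R$ is $u=0$.

{\rm(ii)} The only bounded classical solution of \eqref{power} in
$\R^n_+\times\R$ that vanishes continuously on $\{x_n=0\}$ is $u=0$.
\end{thm}

\begin{rem}
{\bf Known proofs of Theorem~\ref{main}.}
The proof in \cite{S} uses the doubling lemma of \cite{PQS1}. It then needs
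Karamata's representation of $f$, to turn a bound on $f(u)/(1+u)$ into a bound on
the rescaled solutions, and a study of the zero set of their limit. None of these
steps occurs in Section~\ref{secmain}. The method of \cite{S} has been extended
to systems in \cite{QS1,QS2}.
\end{rem}

\begin{rem}
{\bf Known proofs of Theorem~\ref{liouv}.}
The proof of (i) in \cite{Q21} is a bootstrap on the Giga--Kohn energy, which
invokes the elliptic theorem of \cite{GS} through blow-up arguments. Two other
approaches have appeared recently, both for equations that we do not treat.

Guo, Ouyang and Xie \cite{GOX} introduced a simpler scheme for
$(\partial_t-\Delta)^su=u^p$. It combines the elliptic Liouville theorem,
compactness, a covering of superlevel sets and an iteration. Guo, Wang and Yuan
\cite{GWY} allow a H\'enon weight, for $n\ge3$. They use resolvent potentials, a
comparison on intervals, localized Pohozaev identities and an iteration. For
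entire solutions they reach a bound like \eqref{intest} below, and our final
scaling step is the same as theirs.

Our proof is closest to \cite{BV}. The identity in Lemma~\ref{bochner} is a
pointwise form of one member of the family in \cite{GS,BVV}, and pairing such an
identity with the energy inequality is the idea of \cite{BV}. The function
$u+\eps$ is used in \cite{S}, with $\eps\to0$, to deal with zeros of $u$. What
appears to be new is the use of a \emph{fixed} shift together with a negative
power weight, which removes the restriction $p<p_B$. Our proof of (ii) is the
moving plane argument of \cite{Dan,PQS2}, included for completeness.
\end{rem}

\section{Ideas of the proofs}\label{secideas}

At height $m$, the equation $\LL u=f(u)$ has the length scale
$$\rho(m)=\bigl(m/f(m)\bigr)^{1/2}.$$
By Theorem~\ref{liouv}, a solution that takes a large value $m$ must take the
value $2m$ within distance $O(\rho(m))$. The lengths $\rho(2^jm)$ decay
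geometrically, so a singularity lies within distance $O(\rho(m))$. This is
Theorem~\ref{main}. A chain of this kind also underlies the doubling lemma of
\cite{PQS1}, and the use of doubling levels in blow-up estimates goes back to
\cite{Hu}.

For Theorem~\ref{liouv}, let $a=(p-1)/2$. For every $p<p_S$, the Gidas--Spruck
identity bounds $\int w^{2p-a}$ by $\int w^{-a}(\Delta w+w^p)^2$, up to cut-off
terms. With $w=u$, the right side is $\int u^{-a}u_t^2$, which the energy does
not control. Dropping the weight leads to the condition $p<p_B$. With $w=1+u$,
however, the weight is at most $1$, and the energy inequality gives, schematically,
$$\iint w^{2p-a}\ \lesssim\ \iint u_t^2+\text{lower order terms}
\ \lesssim\ \iint w^{p+1}+\text{lower order terms}.$$
Since $2p-a>p+1$, the estimate closes. The shift destroys scale invariance, but
this is harmless, because the resulting bound applies to every rescaling of $u$.

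\section{Proof of Theorem~\ref{main}}\label{secmain}

Here we use Theorem~\ref{liouv}, which is proved independently in
Section~\ref{secliouv}.

We regard an elliptic solution as a time-independent parabolic one. Thus from
now on $\LL=\partial_t-\Delta$, $d$ is the parabolic distance, and
$D=\Omega\times I$ with $I=\R$ or $I=(0,T)$. In part (i) set $D^*=D$. In part
(ii) set $D^*=\R^n\times I$ and extend $u$ by zero. In both parts $u$ is
continuous on $D^*$.

By \eqref{RV}, $\rho(2m)/\rho(m)\to2^{(1-p)/2}$. Hence there is $\sigma\in(0,1)$
such that
\begin{equation}\label{geom}
\rho(2m)\le\sigma\rho(m)\quad\text{for all large } m.
\end{equation}
As $\rho$ is continuous, this also gives $\rho(m)\to0$ as $m\to\infty$.

\begin{lem}\label{growth}
There are $R,m_0\ge1$, depending only on $n,f$, and on $\Omega$ in part
{\rm(ii)}, with the following property. If $m=u(X)\ge m_0$ and
$\BB(X,R\rho(m))\subset D^*$, then $u$ takes the value $2m$ in this ball.
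\end{lem}

\begin{proof}
Suppose that this fails for $R=m_0=k$, for every $k\in\mathbb N$. We get
solutions $u_k$ in $\Omega_k\times I_k$ (with $\Omega_k=\Omega$ in part (ii)) and
points $X_k=(x_k,t_k)$ with $m_k=u_k(X_k)\ge k$. Put $\rho_k=\rho(m_k)$. Since
balls are connected, $u_k<2m_k$ in $\BB(X_k,k\rho_k)$. Set
$$v_k(y,s)=m_k^{-1}u_k(x_k+\rho_ky,\,t_k+\rho_k^2s),\qquad
\omega_k=\rho_k^{-1}(\Omega_k-x_k).$$
In $\BB(0,k)$ we have $0\le v_k\le2$, $v_k(0,0)=1$ and, by \eqref{UCT},
\begin{equation}\label{vk}
\LL v_k=\frac{f(m_kv_k)}{f(m_k)}=v_k^p+o(1)\quad\text{uniformly, where } y\in\omega_k.
\end{equation}
Passing to a subsequence, let
$\delta_k:=\dist(0,\partial\omega_k)\to\delta\in[0,\infty]$.

If $\delta=\infty$, as is always the case in part (i), interior estimates show
that a subsequence of $v_k$ converges locally uniformly to a classical solution
$v$ of \eqref{power} in $\R^n\times\R$ with $v(0,0)=1$. This contradicts
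Theorem~\ref{liouv}(i).

Let $\delta<\infty$, so that we are in part (ii). We claim that, on any fixed
bounded set and for large $k$,
\begin{equation}\label{barrier}
v_k(y,s)\le C(n,p)\dist(y,\partial\omega_k).
\end{equation}
We may assume that $y\in\omega_k$ and $\dist(y,\partial\omega_k)<1$. Since
$\rho_k\to0$, there is an exterior unit ball $B_1(z)$ touching $\partial\omega_k$
at a point nearest to $y$. In $(\omega_k\cap B_2(z))\times(s-1,s]$ consider
$$\Psi(\eta,\tau)=M\bigl(1-|\eta-z|^{-n}\bigr)+2(s-\tau),\qquad
\LL\Psi=2nM|\eta-z|^{-n-2}-2.$$
For large $M=M(n,p)$ we have $\LL\Psi\ge2^p+1\ge\LL v_k$, and $\Psi\ge v_k$ on
the parabolic boundary. So $v_k(y,s)\le\Psi(y,s)\le nM(|y-z|-1)$, which gives
\eqref{barrier}.

Now apply a rigid motion in $y$ that sends a nearest point of $\partial\omega_k$
to the origin and the old origin to $\delta_ke_n$. On bounded sets, $\omega_k$
becomes the epigraph of a function of size $O(\rho_k)$. By \eqref{vk},
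\eqref{barrier} and interior estimates, a subsequence of $v_k$ converges locally
uniformly in $\R^n_+\times\R$ to a classical solution $v$ of \eqref{power} with
$0\le v\le\min(2,Cy_n)$. Since $v_k(\delta_ke_n,0)=1$, \eqref{barrier} also gives
$\delta>0$. Hence $v(\delta e_n,0)=1$, contradicting Theorem~\ref{liouv}(ii).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Enlarge $m_0$ so that \eqref{geom} holds for $m\ge m_0$. We claim that
\begin{equation}\label{claim}
m=u(X)\ge m_0\quad\Longrightarrow\quad
d(X,\partial D^*)\le r:=\frac{R\rho(m)}{1-\sigma}.
\end{equation}
Otherwise $\BB(X,r)$ is a compact subset of $D^*$. Starting from $X_0=X$,
Lemma~\ref{growth} gives successively points $X_j$ with
$$u(X_j)=2^jm,\qquad d(X_j,X_{j+1})\le R\rho(2^jm)\le R\sigma^j\rho(m).$$
Indeed, these radii add up to at most $r$, so each ball to which the lemma is
applied lies in $\BB(X,r)$. Thus $u$ is unbounded on $\BB(X,r)$, which is absurd.

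In the elliptic case of (ii) we have $\partial D^*=\emptyset$, so \eqref{claim}
gives $u<m_0$. In the other cases, \eqref{claim} reads
$$\frac{f(u)}{u}\le\frac{R^2}{(1-\sigma)^2}\,d^{-2}(X,\partial D^*)
\quad\text{where } u\ge m_0,$$
while $f(u)/u\le\max_{[1,m_0]}f$ where $1\le u\le m_0$. Finally, $D^*=D$ in (i),
and $d^2(X,\partial D^*)=\min(t,T-t)$ in the parabolic case of (ii).
\end{proof}

\section{Proof of Theorem~\ref{liouv}}\label{secliouv}

In this section $c,C>0$ depend only on $n$ and $p$, and $|\cdot|$ is the
Euclidean norm of vectors and matrices. We set
$$a=\frac{p-1}{2},\qquad q=\frac{p+1}{2}=1+a=p-a,\qquad
\kappa=\frac{a}{2q}=\frac{p-1}{2(p+1)}.$$
The condition $p<p_S$ means exactly that $n\kappa<1$.

\subsection{The whole space}
The first lemma concerns arbitrary positive functions of $x$.

\begin{lem}\label{bochner}
Let $w>0$ be of class $C^3$ in an open subset of $\R^n$, and set
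$$g=\Delta w+w^p,\qquad \Phi=|\nabla^2w|+w^{-1}|\nabla w|^2+w^p,\qquad
b=q\,w^{-1}|\nabla w|^2.$$
Then the vector field
$$V=w^{-a}\bigl[\nabla^2w\,\nabla w-\Delta w\,\nabla w-(1-\kappa)(b+w^p)\nabla w\bigr]$$
satisfies
\begin{equation}\label{divineq}
\dv V\ge w^{-a}\bigl(c\,\Phi^2-Cg^2\bigr),\qquad |V|\le Cw^{-a}\Phi\,|\nabla w|.
\end{equation}
\end{lem}

\begin{proof}
The bound on $|V|$ is clear. Put
$$h=q\,w^{-1}\nabla^2w(\nabla w,\nabla w),\qquad
E=\nabla^2w-q\,w^{-1}\nabla w\otimes\nabla w,$$
so that $\tr E=\Delta w-b$ and $|E|^2=|\nabla^2w|^2-2h+b^2$. The product rule gives
\begin{align*}
w^a\dv\bigl(w^{-a}(\nabla^2w\,\nabla w-\Delta w\,\nabla w)\bigr)
 &=|\nabla^2w|^2-(\Delta w)^2-2\kappa(h-b\Delta w),\\
w^a\dv\bigl(w^{-a}b\,\nabla w\bigr)&=2h+b\Delta w-b^2,\\
w^a\dv\bigl(w^{p-a}\nabla w\bigr)&=w^p(\Delta w+b).
\end{align*}
Subtracting $1-\kappa$ times the last two lines from the first, we find
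\begin{align*}
w^a\dv V&=|E|^2-(\Delta w)^2+(3\kappa-1)b\Delta w-\kappa b^2-(1-\kappa)w^p(\Delta w+b)\\
&=|E|^2-\kappa(\tr E)^2-(1-\kappa)\,g\,(\Delta w+b)\\
&\ge(1-n\kappa)|E|^2-C|g|\,\Phi.
\end{align*}
Moreover $b+w^p=g-\tr E$ and $|\nabla^2w|\le|E|+b$, so that
$\Phi\le C(|E|+|g|)$. Since $n\kappa<1$, Young's inequality yields \eqref{divineq}.
\end{proof}

\begin{prop}\label{integral}
Every classical solution of \eqref{power} in $Q_2$ satisfies
\begin{equation}\label{intest}
\iint_{Q_1}\bigl(u_t^2+u^{p+1}\bigr)\le C(n,p).
\end{equation}
\end{prop}

\begin{proof}
Since $\nabla(u^p)$ is locally H\"older continuous, Schauder theory gives
$\nabla u\in C^{2,1}(Q_2)$, which justifies the computations below. We apply
Lemma~\ref{bochner} at each time to
$$w=1+u.$$
Put $\gamma=2p-a>p+1$ and $G=w^{-a}\Phi^2$, so that $G\ge w^\gamma\ge1$. Let
$$\theta=\frac{\max(p+1,\gamma-2)}{\gamma}\in(0,1),\qquad
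\varphi=\zeta^{2/(1-\theta)},$$
where $\zeta\in C_c^\infty(Q_2)$ is fixed, $0\le\zeta\le1$ and $\zeta=1$ on
$Q_1$. Then
$$\varphi\le\varphi^\theta,\qquad|\varphi_t|\le C\varphi^\theta,\qquad
|\nabla\varphi|\le C\varphi^{1/2}\varphi^{\theta/2}.$$

\smallskip
{\bf Step 1.} {\it The divergence inequality.}
We have $g=u_t+w^p-u^p$ and $0\le w^p-u^p\le pw^{p-1}$. As $w^{-a}\le1$, it
follows that
$$w^{-a}g^2\le2u_t^2+Cw^{\gamma-2},\qquad |V|\le CG^{1/2}|\nabla u|.$$
Multiply the first inequality of \eqref{divineq} by $\varphi$ and integrate by
parts:
$$c\iint\varphi G\le C\iint\varphi\bigl(u_t^2+w^{\gamma-2}\bigr)
+C\iint G^{1/2}|\nabla u|\,|\nabla\varphi|.$$
By Young's inequality,
\begin{equation}\label{step1}
\iint\varphi G\le C\iint\varphi u_t^2
+C\iint\varphi^\theta\bigl(|\nabla u|^2+w^{\gamma-2}\bigr).
\end{equation}

\smallskip
{\bf Step 2.} {\it The energy inequality.}
Multiplying \eqref{power} by $\varphi u_t$ and integrating by parts gives
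$$\iint\varphi u_t^2=\iint\Bigl(\frac{|\nabla u|^2}{2}-\frac{u^{p+1}}{p+1}\Bigr)\varphi_t
-\iint u_t\,\nabla u\cdot\nabla\varphi.$$
By Young's inequality again,
\begin{equation}\label{step2}
\iint\varphi u_t^2\le C\iint\varphi^\theta\bigl(|\nabla u|^2+w^{p+1}\bigr).
\end{equation}

\smallskip
{\bf Step 3.} {\it Absorption.}
From $1\le w\le G^{1/\gamma}$ we get $w^{\gamma-2}\le G^\theta$ and
$$|\nabla u|^2+w^{p+1}\le w\Phi=w^{1+a/2}G^{1/2}\le G^{(p+1)/\gamma}\le G^\theta.$$
By \eqref{step1}, \eqref{step2} and H\"older's inequality, the finite quantity
$J=\iint\varphi(G+u_t^2)$ therefore satisfies
$$J\le C\iint_{Q_2}(\varphi G)^\theta\le CJ^\theta.$$
Hence $J\le C$. Since $u^{p+1}\le G$, this proves \eqref{intest}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{liouv}{\rm(i)}]
Apply \eqref{intest} to the solution $R^{2/(p-1)}u(Rx,R^2t)$. With
$\mu=\kappa^{-1}-n>0$, we obtain
$$\iint_{Q_R}u_t^2\le CR^{-\mu},\qquad
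R^{-2}\iint_{Q_R}u^{p+1}\le CR^{-\mu},\qquad R>0.$$
Let $R\to\infty$. The first bound shows that $u_t=0$. The second then reads
$\int_{B_R}u^{p+1}\le CR^{-\mu}$, so $u=0$.
\end{proof}

\subsection{The half-space}

\begin{proof}[Proof of Theorem~\ref{liouv}{\rm(ii)}]
By linear estimates, $u$ and $\nabla u$ are bounded and uniformly H\"older
continuous up to the boundary. For $\lambda>0$ set
$$\Sigma_\lambda=\{(x,t):0<x_n<\lambda\},\qquad
z_\lambda(x,t)=u(x,t)-u(x',2\lambda-x_n,t).$$
Note that $z_\lambda\le0$ on $\partial\Sigma_\lambda$. It suffices to show that
$z_\lambda\le0$ in $\Sigma_\lambda$ for all $\lambda$. Indeed, $u$ is then
nondecreasing in $x_n$. Its limit as $x_n\to\infty$ solves \eqref{power} in
$\R^n\times\R$, so it vanishes by (i), and $u=0$.

Suppose that $\sup_{\Sigma_\lambda}z_\lambda>0$ for some $\lambda$. Let
$\lambda_0\ge0$ be the infimum of such values, and take such values
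$\lambda_k\to\lambda_0$ with $\lambda_k<\Lambda:=\lambda_0+1$. Define $\nu,\eps>0$
by $\nu=p\eps^{p-1}=1/(2\Lambda^2)$.

For each $k$ there is a point $(x_k',\xi_k,t_k)\in\Sigma_{\lambda_k}$ at which
$z_{\lambda_k}>0$ and $u\ge\eps$. Otherwise
$\LL z_{\lambda_k}\le\nu z_{\lambda_k}$ wherever $z_{\lambda_k}>0$. Comparison
with a positive solution of $\LL z=\nu z$ would then give
$$z_{\lambda_k}\le2\|u\|_\infty\,e^{-\nu(t-t_0)}\cos(x_n/\Lambda)
\quad\text{in }\Sigma_{\lambda_k}\cap\{t\ge t_0\},$$
and letting $t_0\to-\infty$ would give $z_{\lambda_k}\le0$.

Along a subsequence, $\xi_k\to\xi$, and the translates $u(x'+x_k',x_n,t+t_k)$
converge to a solution $U$ of the same problem. The convergence is locally
uniform up to the boundary, together with the spatial gradients. Since
$U(\xi e_n,0)\ge\eps$, we have $0<\xi\le\lambda_0$. Let
$$Z(x,t)=U(x,t)-U(x',2\lambda_0-x_n,t).$$
By the definition of $\lambda_0$ and continuity, $Z\le0$ in
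$\Sigma_{\lambda_0}$, and hence $\LL Z\le0$ there. For small $\tau>0$ we have
$U(\xi e_n,-\tau)>0$, so $U>0$ in $\R^n_+\times(-\tau,\infty)$ by the strong
maximum principle. Thus $Z<0$ on $\{x_n=0,\ t>-\tau\}$. The strong maximum
principle and Hopf's lemma now give
$$Z(\cdot,0)<0\ \text{ for } 0<x_n<\lambda_0,\qquad
2\partial_nU(\lambda_0e_n,0)=\partial_nZ(\lambda_0e_n,0)>0.$$

On the other hand, $u(x_k',\xi_k,t_k)>u(x_k',2\lambda_k-\xi_k,t_k)$. In the limit
this gives $Z(\xi e_n,0)\ge0$, so $\xi=\lambda_0$. By the mean value theorem, it
then also gives $\partial_nU(\lambda_0e_n,0)\le0$, a contradiction.
\end{proof}

\end{document}
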